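\documentclass[a4paper,oneside,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{\textbf{Dimension and fibre cohomology of maximal equicontinuous factors, with an application to nilfactors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
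\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\maketitle

\begin{abstract}
Let an arbitrary group act on a compact manifold, or on a compact Euclidean
neighbourhood retract, of dimension $n$. We prove that every minimal set of the
maximal equicontinuous factor has dimension at most $n$. If the factor is
minimal, then it is a homogeneous space of a compact Lie group, and the
cohomology of the fibres is finitely generated and locally constant. This
determines the minimal maximal equicontinuous factors of all group actions on
tori. It also implies that the maximal pro-nilfactor of a minimal homeomorphism
of a compact connected $n$-manifold is a nilsystem of dimension at most $n$. An
example shows that the homotopy analogue of the result on fibres is false.
\end{abstract}

\section{Introduction}

The maximal equicontinuous factor (MEF) of a group action collects its almost
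periodic behaviour. For a single homeomorphism it is the factor generated by the
continuous eigenfunctions. On a general compact space it can be larger than the
system itself, as far as dimension is concerned: a Sturmian subshift is
zero-dimensional and its MEF is a circle. We ask what restrictions appear when
the phase space is a manifold.

Hauser and J\"ager \cite{HJ} proved that the map onto the MEF has connected
fibres whenever the compact phase space is locally connected. With the help of
Moore's theorem they deduced that the MEF of a homeomorphism of $\T^2$, if
minimal, is a translation of a torus of dimension $0$, $1$ or $2$. Edeko
\cite{Edeko} extended this to abelian groups acting on locally path-connected
compact metric spaces with finite first Betti number $b_1$. There a minimal MEF
is a compact abelian Lie group of dimension at most $b_1$, which settles the case
of abelian groups acting on tori. For non-abelian groups, the MEF is known to be
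a homogeneous space of a Lie group if the action on the manifold is minimal and
distal \cite{Rees,IM}.

These results do not bound the dimension of the MEF of a general homeomorphism by
that of the manifold. Connectedness of the fibres cannot give such a bound. By a
theorem of Walsh \cite{Walsh}, a map from a compact connected PL manifold of
dimension at least three to a torus is homotopic to a monotone surjection as soon
as it is onto on fundamental groups. On the other hand, a $C^\infty$ factor map
onto a minimal torus translation is a fibre bundle, since its critical values
form a closed invariant set of measure zero (compare \cite{RH}). Our main result
says that the cohomological content of this last statement holds without any
regularity.\medskip

We work on compact Euclidean neighbourhood retracts (ENRs). These include all
compact topological manifolds, with or without boundary, and all finite
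polyhedra. The \v{C}ech cohomology groups $H^q(\pi^{-1}(y))$ of the fibres of a
map $\pi$ are the stalks of its \emph{Leray sheaves} $\cH^q(\pi)$. Coefficients
are taken in $\Z$ or in any field.

\begin{theoremA}
Let a group $T$ act on a compact ENR $X$ of dimension $n$. Let $\pi\colon X\to Y$
be a factor map onto an equicontinuous flow, and let $O\subseteq Y$ be a minimal
set.
\begin{itemize}
\item[(i)] We have $\dim O\le n$, and $H^q(\pi^{-1}(y))=0$ for $y\in O$ and
  $q>n-\dim O$.
\item[(ii)] The pull-back of $\cH^q(\pi)$ by any path in $O$ is a constant sheaf,
  for every $q$.
\item[(iii)] If $Y$ is minimal, then the closure of $T$ in
  $\mathrm{Homeo}(Y)$ is a compact Lie group acting transitively, and all
  $\cH^q(\pi)$ are locally constant with finitely generated stalks.
\end{itemize}
\end{theoremA}

The bound is attained by translations of $\T^n$. The proof rests on the fact that
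the small translates of a local cohomology class generate a Noetherian module. If
a section of a Leray sheaf had a singularity, the dynamics would move it to a
dense set of positions and produce an infinite ascending chain of submodules. The
idea that homogeneity and finiteness together force a sheaf to be locally
constant comes from the work of Bredon \cite{BredonWilder} and Bryant
\cite{Bryant} on homogeneous ENRs; see also \cite{DW}. In those results the
stalks are assumed to be finitely generated, while here this is part of the
conclusion.\medskip

As a first application we describe the extremal case, and extend the
classification in \cite{HJ} to all tori and all groups. Recall that the MEF is
minimal exactly when all invariant continuous functions are constant.

\begin{theoremB}
Let a group $T$ act on a compact connected ENR $X$ of dimension $n$. Suppose that
its MEF $\pi\colon X\to Y$ is minimal, and let $k=\dim Y\le n$.
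\begin{itemize}
\item[(i)] If $T$ is abelian, then $Y=\T^k$, and every fibre has the cohomology
  of the $\Z^k$-covering of $X$ induced by $\pi$.
\item[(ii)] If $k=n$, then all fibres are acyclic. If in addition $\pi_1(X)$ is
  residually finite, then $\pi$ is a homotopy equivalence.
\item[(iii)] If $X=\T^n$, then $Y=\T^k$ with an affine action of $T$, and every
  fibre has the cohomology of $\T^{n-k}$.
\end{itemize}
\end{theoremB}

The second application concerns the higher order analogues of the MEF.

\begin{theoremC}
Let $f$ be a homeomorphism of a compact connected ENR of dimension $n$. Every
factor of $f$ which is an inverse limit of minimal nilsystems is itself a
nilsystem, of dimension at most $n$.
\end{theoremC}

Theorem A suggests that the map onto a minimal MEF might always be an approximate
fibration in the sense of Coram and Duvall \cite{CD}, which is the corresponding
statement in homotopy. This is not so.

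\begin{theoremD}
There is a free, topologically transitive action of the abelian group
$\Z[\frac12]/\Z$ on a closed connected manifold such that the map onto the MEF is
not homotopic to an approximate fibration.
\end{theoremD}

We do not know whether such an example exists for a single homeomorphism, nor
whether residual finiteness is needed in Theorem B(ii).

\section{Fibre cohomology of equicontinuous factors}

\subsection{Notions and preliminaries}

A \emph{flow} $(X,T)$ is an action of a group $T$ by homeomorphisms; a topology
on $T$ will play no role. If $(Y,T)$ is an equicontinuous flow on a compact
metric space, then the closure $G$ of $T$ in $\mathrm{Homeo}(Y)$ is a compact
metrisable group, and the minimal sets are the $G$-orbits \cite{Auslander}.

An \emph{ENR} is a space homeomorphic to a retract of an open subset of some
$\R^N$. Equivalently, it is a separable metrisable space which is locally
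compact, locally contractible and of finite covering dimension. Thus a covering
space of an ENR with countably many sheets is an ENR.

We use sheaf cohomology and refer to \cite{Bredon} for the facts below. Let $\K$
be $\Z$ or a field; this is the coefficient ring when none is displayed. The
cohomology of a decreasing intersection of compact sets is the direct limit of
their cohomologies (\emph{continuity}). The compactly supported cohomology
$H^q_c$ of a locally compact subset of an $n$-dimensional metric space vanishes
for $q>n$.

Let $p\colon E\to B$ be a proper map of locally compact metric spaces and $\cL$ a
sheaf on $E$. The Leray sheaf $\cH^q(p;\cL)$ is generated by the presheaf
$U\mapsto H^q(p^{-1}U;\cL)$, and its stalk at $b$ is $H^q(p^{-1}(b);\cL)$. For
every locally closed $A\subseteq B$ there is the Leray spectral sequence
\[
H^i(A;\cH^q(p;\cL))\ \Longrightarrow\ H^{i+q}(p^{-1}A;\cL),
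\]
and likewise with compact supports. Suppose that $A$ is homeomorphic to $\R^k$
and that all Leray sheaves restrict to locally constant sheaves on $A$. Then both
sequences have a single column, and for $b\in A$ we get
\begin{equation}\label{eq:ball}
H^q(p^{-1}A;\cL)\ \cong\ H^q(p^{-1}(b);\cL)\ \cong\ H^{k+q}_c(p^{-1}A;\cL).
\end{equation}
The first isomorphism is the restriction map.

Twisted coefficients will arise as follows. If $\kappa\colon\tilde E\to E$ is a
principal covering with group $P$, not necessarily connected, then the direct
image with proper supports $\cL=\kappa_!\K$ is a locally constant sheaf of free
$\K[P]$-modules of rank one, and
\begin{equation}\label{eq:cover}
H^*_c(E;\cL)\cong H^*_c(\tilde E;\K)\qquad\text{as $\K[P]$-modules}.
\end{equation}
We call $\cL$ the \emph{sheaf of the covering}. As a sheaf of abelian groups, it
is preserved by every homeomorphism of $E$ which lifts to a homeomorphism of
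$\tilde E$. If $P$ is finitely generated and nilpotent, then $\K[P]$ is
Noetherian \cite{Hall}.

The next lemma is a version of Wilder's finiteness theorem
\cite[II.17]{Bredon}.

\begin{lemma}\label{lem:finite}
Let $E$ be an ENR, $R$ a left Noetherian ring and $\cL$ a locally constant sheaf
of finitely generated $R$-modules on $E$. If $K\subseteq U\subseteq E$ with $K$
compact and $U$ open, then the restriction $H^q(U;\cL)\to H^q(K;\cL)$ has
finitely generated image.
\end{lemma}

\begin{proof}
Let $r$ retract an open subset of $\R^N$ onto $E$, and choose a compact
polyhedron $Q$ with $K\subseteq Q\subseteq r^{-1}(U)$. The restriction factors
through the finitely generated module $H^q(Q;r^*\cL)$.
\end{proof}

\subsection{Local constancy of Leray sheaves}

Theorem A and its applications all depend on the following statement.

\begin{proposition}\label{prop:key}
Let $E,R,\cL$ be as in Lemma \ref{lem:finite}, and let $p\colon E\to B$ be a
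proper map to a locally compact metric space. Assume the following.
\begin{itemize}
\item[(a)] A group $\Lambda$ acts on $E$ by homeomorphisms and on $B$ by
  isometries, and $p$ is equivariant.
\item[(b)] For each $\lambda\in\Lambda$, the sheaves of abelian groups
  $\lambda^*\cL$ and $\cL$ are isomorphic.
\item[(c)] $O\subseteq B$ is closed and invariant. In its subspace topology it
  carries the structure of a homogeneous Riemannian manifold, on which $\Lambda$
  acts by Riemannian isometries with dense orbits.
\end{itemize}
Then $\cH^q(p;\cL)|_O$ is locally constant for every $q$.
\end{proposition}

The proof takes three lemmas. Put $\cS=\cH^q(p;\cL)|_O$. We write $d$ for the
Riemannian distance on $O$ and $D_r(z)$ for its open balls, while $B_r(z)$
denotes open balls in $B$. By homogeneity there is $r_0>0$ such that all $D_r(z)$
with $r\le r_0$ are strongly convex. The intersection of two such balls is then
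connected.

For each $\lambda$ fix an isomorphism as in (b). It induces additive bijections
$\lambda^*\colon\cS(\lambda V)\to\cS(V)$ for open $V\subseteq O$, which commute
with restrictions. They need not be $R$-linear.

\begin{lemma}\label{lem:translates}
Let $\sigma$ be a section of $\cS$ near $z\in O$. For every sufficiently small
$r>0$ there is a finitely generated submodule $N\subseteq\cS(D_r(z))$ which
contains $\lambda^*\sigma|_{D_r(z)}$ whenever $\lambda z\in D_r(z)$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that the closure $C$ of $B_\epsilon(z)$ is compact and
the germ $\sigma_z$ is represented by some $u\in H^q(p^{-1}B_{3\epsilon}(z);\cL)$.
Let $r$ be so small that $D_{2r}(z)\subseteq B_\epsilon(z)$ and that $\sigma$ is
defined and induced by $u$ on $D_{2r}(z)$. If $\lambda z\in D_r(z)$, then
$\lambda B_{2\epsilon}(z)\subseteq B_{3\epsilon}(z)$ and
$\lambda D_r(z)\subseteq D_{2r}(z)$. Hence $\lambda^*\sigma|_{D_r(z)}$ lies in
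the image $N$ of the composition
\[
H^q(p^{-1}B_{2\epsilon}(z);\cL)\longrightarrow H^q(p^{-1}C;\cL)
\longrightarrow\cS(D_r(z)).
\]
This image is finitely generated by Lemma \ref{lem:finite}.
\end{proof}

We will combine this with the following observation.
\begin{itemize}
\item[$(*)$] If $g\colon D_r(z)\to\R$ is continuous and not constant, then there
  are $\lambda_j\in\Lambda$ with $\lambda_jz\in D_r(z)$ such that the sequence
  $s_j=g(\lambda_jz)$ is strictly decreasing.
\end{itemize}
Indeed, the values of $g$ on the orbit of $z$ are dense in the non-degenerate
interval $g(D_r(z))$.

\begin{lemma}\label{lem:unique}
A section of $\cS$ over a connected open set which vanishes at one point vanishes
identically.
\end{lemma}

\begin{proof}
The zero set of a section $\sigma$ is open. If it is not closed in the domain of
$\sigma$, then its closure contains a point $z$ of
$S=\{w;\ \sigma_w\neq0\}$. Take $r$ and $N$ from Lemma \ref{lem:translates}, and
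let $g(w)=d(w,S)$ for $w\in D_r(z)$. Then $0\le g<r$ and $g(z)=0$, and $g$ is
positive at the zeros of $\sigma$. Choose $\lambda_j$ and $s_j$ by $(*)$. The
submodules
\[
N_j=\{\tau\in N;\ \tau\text{ vanishes on }D_{s_j}(z)\}
\]
form an ascending chain. The section $\sigma$ vanishes on
$D_{s_{j+1}}(\lambda_{j+1}z)$, but not on all of $D_{s_j}(\lambda_{j+1}z)$. So
$\lambda_{j+1}^*\sigma$ belongs to $N_{j+1}\setminus N_j$ for every $j$. This is
impossible, since $N$ is Noetherian.
\end{proof}

\begin{lemma}\label{lem:extend}
For every $z\in O$, every germ in $\cS_z$ extends to a section over
$D_{r_0}(z)$.
\end{lemma}

\begin{proof}
For $w\in O$ and $a\in\cS_w$, let $\rho(a)$ be the supremum of all $s\le r_0$
such that $a$ extends to $D_s(w)$. Extensions are unique by Lemma
\ref{lem:unique}, so the supremum is attained. The function $\rho$ is preserved
by each $\lambda^*$, and $\{a\in\cS_w;\ \rho(a)\ge s\}$ is a submodule for each
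$s\le r_0$.

Suppose that $a\in\cS_z$ has $s=\rho(a)<r_0$, and let $\sigma$ be its extension
to $D_s(z)$. Take $r<s/4$ and $N$ from Lemma \ref{lem:translates}. For
$w\in D_r(z)$ put $g(w)=\rho(\sigma_w)$, and let $\sigma^w$ be the extension of
$\sigma_w$ to $D_{g(w)}(w)$. We have $g(w)\ge s-r$, and $\sigma^w$ agrees with
$\sigma$ on $D_{s-r}(w)\supseteq D_r(z)$. It follows that
$g(w')\ge g(w)-d(w,w')$ for $w,w'\in D_r(z)$. Thus $g$ is continuous.

Assume that $g$ is constant, and so equal to $s$. Any two of the balls $D_s(w)$,
$w\in D_r(z)$, meet in a connected set containing $z$, and all $\sigma^w$ have
the germ $a$ at $z$. By Lemma \ref{lem:unique} these sections glue to a section
over the union of the balls, which is $D_{s+r}(z)$. This contradicts
$\rho(a)=s<r_0$.

So $g$ is not constant, and we may choose $\lambda_j$ and $s_j$ by $(*)$. The
submodules $N_j=\{\tau\in N;\ \rho(\tau_z)\ge s_j\}$ ascend, and
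$\lambda_{j+1}^*\sigma\in N_{j+1}\setminus N_j$. Again this is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $D=D_{r_0/2}(z)$ and $w\in D$. The map $\cS(D)\to\cS_w$ is injective by Lemma
\ref{lem:unique}. It is surjective by Lemma \ref{lem:extend}, because
$D\subseteq D_{r_0}(w)$. Hence $\cS$ is constant on $D$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be the closure of $T$ in $\mathrm{Homeo}(Y)$. By the Peter--Weyl theorem
there are closed normal subgroups $G_1\supseteq G_2\supseteq\cdots$ with trivial
intersection such that each $G/G_j$ is a Lie group. Give $Y_j=Y/G_j$ a
$G$-invariant metric. Let $p_j\colon X\to Y_j$ be the factor map and $O_j$ the
image of $O$. Then $Y=\varprojlim Y_j$ and $O=\varprojlim O_j$. As an orbit of
$G/G_j$, the set $O_j$ is a closed manifold with an invariant Riemannian metric,
and all $T$-orbits in it are dense. By Proposition \ref{prop:key}, the sheaves
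$\cH^q(p_j)|_{O_j}$ are locally constant.

Fix $y\in O$. Let $y_j\in O_j$ be its image, and put $F_j=p_j^{-1}(y_j)$ and
$k_j=\dim O_j$. The compact sets $F_j$ decrease to $\pi^{-1}(y)$.

(i) If $D$ is a small open ball in $O_j$ around $y_j$, then \eqref{eq:ball} gives
\[
H^q(F_j)\cong H^{k_j+q}_c(p_j^{-1}D),
\]
which is zero for $k_j+q>n$. As $H^0(F_j)\ne0$, we get $k_j\le n$. The
non-decreasing sequence $k_j$ is therefore eventually equal to some $k\le n$, and
the inverse limit $O$ has dimension at most $k$. By continuity,
$H^q(\pi^{-1}(y))=0$ for $q>n-k$, and in particular for $q>n-\dim O$.

(ii) Let $\gamma$ be a path in $O$ and $\gamma_j$ its image in $O_j$. The natural
map $\varinjlim\gamma_j^*\cH^q(p_j)\to\gamma^*\cH^q(\pi)$ is an isomorphism on
stalks, by continuity. Each $\gamma_j^*\cH^q(p_j)$ is constant, and a direct
limit of constant sheaves on an interval is constant.

(iii) Now $O_j=Y_j$, so $p_j^{-1}D$ is open in $X$. The restriction
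$H^q(p_j^{-1}D)\to H^q(F_j)$ is onto by \eqref{eq:ball}. Hence $H^q(F_j)$ is
finitely generated by Lemma \ref{lem:finite}. In particular $F_j$ has finitely
many components.

Fix $i$ with $k_i=k$. For $j\ge i$ the map $Y_j\to Y_i$ is an equivariant map
between compact homogeneous manifolds of the same dimension, and thus a finite
covering. Its fibre over $y_i$ is $p_j(F_i)$, so its degree is at most the number
of components of $F_i$. Therefore the degrees stabilise, and $Y=Y_j$ for large
$j$. As $G$ acts faithfully on $Y$, the group $G_j$ is then trivial. So $G$ is a
Lie group and $\pi=p_j$.
\end{proof}

\begin{corollary}
Let $f$ be a homeomorphism of a compact ENR $X$ of dimension $n$, and let
$\varphi_0,\dots,\varphi_n$ be continuous eigenfunctions with multiplicatively
independent eigenvalues. Then $\varphi_0\varphi_1\cdots\varphi_n=0$. In
particular, if $f$ is transitive, its group of eigenvalues has rank at most $n$.
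\end{corollary}

\begin{proof}
The image of $(\varphi_0,\dots,\varphi_n)\colon X\to\mathbb{C}^{n+1}$ is an
equicontinuous factor. A point with no zero coordinate would have an
$(n+1)$-torus as its orbit closure. For transitive $f$, eigenfunctions have
constant modulus.
\end{proof}

\begin{remark}
Minimality is needed in Theorem A(iii). The binary tree, compactified by its
ends, is a one-dimensional ENR. The adding machine acts on it equicontinuously,
with a minimal Cantor set. Also, the ENR hypothesis in (iii) cannot be weakened
to local connectedness, as minimal translations of $\T^{\mathbb N}$ show.
\end{remark}

\section{On minimal equicontinuous factors of flows on manifolds}

In this section we prove Theorem B and draw some consequences in low dimensions.
We use the theorem of Hauser and J\"ager \cite[Theorem A]{HJ}: for any flow on a
locally connected compact Hausdorff space, the map onto the MEF has connected
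fibres.

\subsection{Notions and preliminaries}

Let $\pi\colon X\to Y$ be a factor map from a compact connected ENR onto a minimal
equicontinuous flow. By Theorem A, $Y$ is a closed connected manifold. Let
$\tilde Y$ be its universal covering, and put
\[
\hat X=X\times_Y\tilde Y,\qquad \hat\pi\colon\hat X\to\tilde Y .
\]
The map $\hat\pi$ is proper. It has the same fibres as $\pi$, and its Leray
sheaves are locally constant. From \eqref{eq:ball} we obtain the following.

\begin{lemma}\label{lem:hat}
If $Y$ is a torus and $F$ is a fibre of $\pi$, then $H^*(\hat X)\cong H^*(F)$. In
particular $H^*(\hat X)$ is finitely generated.
\end{lemma}

If $Y$ is the MEF, then $\hat\pi$ is a closed surjection with connected fibres.
In this case $\hat X$ is connected, that is,
$\pi_*\colon\pi_1(X)\to\pi_1(Y)$ is onto.

\subsection{The extremal case and toral flows}

\begin{proof}[Proof of Theorem B]
(i) A connected homogeneous space of a compact abelian Lie group is a torus, and
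Lemma \ref{lem:hat} applies.

(ii) The fibres are connected, and their higher cohomology vanishes by Theorem
A(i). So they are acyclic.

Let $X'\to X$ be the covering given by a characteristic subgroup of finite index
in $\pi_1(X)$, with deck group $D$. Every element of $T$ lifts to $X'$. The group
$T'$ of all lifts contains $D$ as a normal subgroup. Let $\pi'\colon X'\to Y'$ be
the MEF of $(X',T')$. Continuous $T'$-invariant functions descend to $X$ and are
therefore constant, so $Y'$ is minimal. Since $Y$ is a factor of $Y'$, Theorem A
shows that $Y'$ is a manifold of dimension exactly $n$. Hence the fibres of
$\pi'$ are acyclic over every field.

By Smith's theorem \cite[Chapter III]{BredonGroups}, a group of prime order
$\ell$ cannot act freely on an $\F_\ell$-acyclic compact metric space. As $D$
acts freely on $X'$, no element of prime order preserves a fibre of $\pi'$. Thus
$D$ acts freely on $Y'$, and $X'\to X$ is the pull-back of the covering
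$Y'\to Y'/D$. But $Y'/D$ is an equicontinuous factor of $(X,T)$, so the map
$X\to Y'/D$ factors through $\pi$. Therefore $\ker\pi_*\subseteq\pi_1(X')$.

The group $\pi_1(X)$ is finitely generated. If it is residually finite, its
characteristic subgroups of finite index intersect trivially. Then $\pi_*$ is an
isomorphism and $\hat X$ is simply connected. By the Leray spectral sequence,
$\hat\pi$ induces an isomorphism in cohomology over every field, and hence in
integral homology. ENRs have the homotopy type of CW complexes, so $\pi$ is a
homotopy equivalence by Whitehead's theorem.

(iii) We have $\hat X=\R^n/P$ with $P=\ker\pi_*\subseteq\Z^n$. Let $G$ be the
closure of $T$ in $\mathrm{Homeo}(Y)$, and lift a $G$-invariant Riemannian metric
to $\tilde Y$. The group of all lifts of elements of $T$ to $\R^n$ acts on
$\hat X$. It also acts on $\tilde Y$, isometrically and with dense orbits. Apply
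Proposition \ref{prop:key} to $\hat\pi$ and to the sheaf of the covering
$\R^n\to\hat X$ over $\F_2$. Since $\tilde Y$ is simply connected, the Leray
sheaves are constant, with stalks $V^q$, say. By \eqref{eq:cover} the spectral
sequence with compact supports reads
\[
H^i_c(\tilde Y;\F_2)\otimes V^q\ \Longrightarrow\ H^{i+q}_c(\R^n;\F_2).
\]
Let $i_0\le i_1$ be the lowest and highest degrees in which the first factor is
non-zero, and define $q_0\le q_1$ likewise for the second. The terms at
$(i_0,q_0)$ and $(i_1,q_1)$ survive, so $i_0+q_0=n=i_1+q_1$. Hence $i_0=i_1$, and
$\tilde Y$ is $\F_2$-acyclic by Poincar\'e duality.

The identity component $G^0$ acts transitively on $Y$. Its universal covering
group has the form $\R^m\times S$, with $S$ compact and connected, and acts
transitively on $\tilde Y$. The $S$-orbits are the fibres of a bundle whose base
is a simply connected homogeneous space of $\R^m$, and thus a Euclidean space. So
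each $S$-orbit is a closed manifold homotopy equivalent to $\tilde Y$. Being
$\F_2$-acyclic, it is a point. It follows that $G^0$ is a torus acting simply
transitively on $Y$. The group $G$ normalises $G^0$ and therefore acts affinely.

Finally $\Z^n/P\cong\Z^k$, so $\hat X$ is homeomorphic to $\T^{n-k}\times\R^k$.
Lemma \ref{lem:hat} gives the cohomology of the fibres.
\end{proof}

\begin{corollary}
Let a group act on a closed connected surface $X$, with minimal MEF $Y$. Then one
of the following holds.
\begin{itemize}
\item[(i)] $Y$ is a point.
\item[(ii)] $Y$ is a circle, and $X$ is the torus or the Klein bottle.
\item[(iii)] $Y$ is homeomorphic to $X$, and $X$ is the sphere, the projective
  plane or the torus.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem A(iii) and the Leray spectral sequence over $\Q$, we have
$\chi(X)=\chi(Y)\chi(F)$ for any fibre $F$. So $\chi(X)=0$ if $\dim Y=1$. If
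$\dim Y=2$, then $Y$ is homogeneous under a compact Lie group and is one of the
three surfaces in (iii). Surface groups are residually finite, so Theorem B(ii)
applies.
\end{proof}

\begin{corollary}
A closed connected orientable three-manifold $X$ admits a homeomorphism with an
irrational circle rotation as a factor if and only if $X$ fibres over the circle.
\end{corollary}

\begin{proof}
If $X$ fibres, lift a constant vector field from the circle and take a suitable
time-$t$ map.

Conversely, let $\xi\in H^1(X;\Z)$ be the class of the factor map. The
homeomorphism lifts to each finite characteristic covering $X'$. By Lemma
\ref{lem:hat}, the $\Z$-covering of $X'$ defined by $\xi$ has finite-dimensional
rational homology. In degree zero this gives $\xi\ne0$. By transfer, the same
finiteness holds for every finite covering $X'$. Friedl and Vidussi
\cite[Theorem 1.1]{FV} proved that if $\xi\neq0$ is not the class of a fibration,
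then a twisted Alexander polynomial associated with a finite quotient of
$\pi_1(X)$ vanishes. This means that one of these $\Z$-coverings has
infinite-dimensional first rational homology. Hence $\xi$ is fibred.
\end{proof}

\section{On nilfactors}

We now prove Theorem C. Nilsystems are in general not equicontinuous, so we apply
Proposition \ref{prop:key} to a torus factor and record the remaining directions
in the coefficients.

\subsection{Notions and preliminaries}

An \emph{$s$-step nilsystem} is a translation on the quotient of an $s$-step
nilpotent Lie group by a discrete cocompact subgroup. We need two standard facts
\cite{HK}. First, a connected nilsystem can be written as
\begin{equation}\label{eq:affine}
Y=N/\Gamma,\qquad g\Gamma\mapsto aA(g)\Gamma .
\end{equation}
Here $N$ is a connected, simply connected nilpotent Lie group, $\Gamma$ is a
lattice, $a\in N$, and $A$ is a unipotent automorphism with $A(\Gamma)=\Gamma$.
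Second, factor maps between minimal nilsystems are induced, in suitable
presentations, by surjective homomorphisms of Lie groups. In particular they are
fibre bundles.

\begin{lemma}\label{lem:nil}
Let $\Lambda$ be a finitely generated nilpotent group with commutator subgroup
$\Lambda'$. If a $\Q[\Lambda]$-module $V$ is finitely generated over
$\Q[\Lambda']$, then $\dim_\Q V<\infty$.
\end{lemma}

\begin{proof}
Refining the lower central series, we find normal subgroups
$\Lambda'=\Delta_0\supseteq\dots\supseteq\Delta_m=1$ of $\Lambda$ such that each
$\Delta_i$, $i<m$, is generated by $\Delta_{i+1}$ and one commutator $c=[g,h]$
which is central modulo $\Delta_{i+1}$. It suffices to show that finite
generation over $\Q[\Delta_i]$ implies finite generation over
$\Q[\Delta_{i+1}]$.

Let $V_0$ be the $\Q[\Delta_{i+1}]$-span of a finite set of
$\Q[\Delta_i]$-generators, and put $V_l=\sum_{|j|\le l}c^jV_0$. These finitely
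generated $\Q[\Delta_{i+1}]$-modules exhaust $V$. So there is $C$ such that
$g^{\pm1}V_0$ and $h^{\pm1}V_0$ lie in $V_C$. As $c$ is central modulo
$\Delta_{i+1}$, the elements $g^{\pm1}$ and $h^{\pm1}$ map each $V_l$ into
$V_{l+C}$, and $[g^l,h^l]\equiv c^{l^2}$ modulo $\Delta_{i+1}$. Hence
\[
c^{\pm l^2}V_0\subseteq V_{4lC}.
\]
For $l>4C$ this gives $V_{l^2}=V_{l^2-1}$. This module is then invariant under
$c^{\pm1}$, and so equals $V$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Gamma$ be the fundamental group of a nilmanifold of dimension $d$, and let
$\tilde X\to X$ be a principal $\Gamma$-covering of a compact connected ENR. If
$H^*_c(\tilde X;\Q)$ is finite-dimensional, then $d\le\dim X$ and $\tilde X$ has
finitely many components.
\end{lemma}

\begin{proof}
By \cite{West}, $X$ is homotopy equivalent to a finite complex. Let $C_*$ be the
rational cellular chain complex of the corresponding covering. It is a finite
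complex of finitely generated free modules over $R=\Q[\Gamma]$, and its $R$-dual
computes $H^*_c(\tilde X;\Q)$. Dualising again returns $C_*$ and yields a
spectral sequence
\[
\mathrm{Ext}^i_R\big(H^j_c(\tilde X;\Q),R\big)\ \Longrightarrow\
H_{j-i}(\tilde X;\Q).
\]
For a finite-dimensional module $V$ we have
$\mathrm{Ext}^i_R(V,R)=H^i(\Gamma;V^*\otimes R)$, and $V^*\otimes R$ is free of
rank $\dim V$. Also $H^i(\Gamma;R)=H^i_c(\R^d;\Q)$. So this Ext group vanishes
for $i\ne d$ and has dimension $\dim V$ for $i=d$. We conclude that
\[
\dim H_0(\tilde X;\Q)=\dim H^d_c(\tilde X;\Q).
\]
The left side is non-zero and the right side is finite, which proves both claims.
\end{proof}

\subsection{The dimension of nilfactors}

\begin{proof}[Proof of Theorem C]
Let $X$ be the phase space. Suppose first that $\pi\colon X\to Y$ is a factor map
onto a minimal nilsystem, written as in \eqref{eq:affine}. Consider the principal
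$\Gamma$-covering
\[
\tilde X=\{(x,g)\in X\times N;\ \pi(x)=g\Gamma\}.
\]
The deck transformations and the lift $(x,g)\mapsto(f(x),aA(g))$ define an action
of $\Lambda=\Gamma\rtimes_A\Z$ on $\tilde X$. This group is finitely generated,
and it is nilpotent because $A$ is unipotent.

Let $\Z^k$ be the quotient of the abelian group $\Gamma/\Lambda'$ by its torsion
subgroup. The kernel $P$ of $\Gamma\to\Z^k$ is normal in $\Lambda$ and contains
$\Lambda'$ with finite index. By Malcev's theorem, $\Gamma\to\Z^k$ extends
uniquely to a homomorphism $\vartheta\colon N\to\R^k$, and uniqueness gives
$\vartheta\circ A=\vartheta$. So the translation of $\T^k$ by $\vartheta(a)$ is a
factor of $Y$, and is therefore minimal.

The space $E=\tilde X/P$ is the induced $\Z^k$-covering of $X$, and $\vartheta$
defines a proper map $p\colon E\to\R^k$. This map is $\Lambda$-equivariant, where
$\Lambda$ acts on $\R^k$ through the dense group of translations
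$\Z^k+\Z\vartheta(a)$. Let $\cL$ be the sheaf of the covering $\tilde X\to E$
over $\Q$. Proposition \ref{prop:key}, \eqref{eq:ball} and \eqref{eq:cover} give
isomorphisms of $\Q[P]$-modules
\[
H^{k+q}_c(\tilde X;\Q)\ \cong\ H^q(p^{-1}(0);\cL)\qquad(q\in\Z),
\]
and show that $H^q(E;\cL)$ restricts onto the right side. By Lemma
\ref{lem:finite}, the $\Q[\Lambda]$-module $H^*_c(\tilde X;\Q)$ is finitely
generated over $\Q[P]$, and hence over $\Q[\Lambda']$. By Lemma \ref{lem:nil} it
is finite-dimensional. Lemma \ref{lem:dual} now shows that $\dim Y\le n$ and that
the image of $\pi_1(X)$ has finite index in $\pi_1(Y)$.

Now let $Y=\varprojlim Y_j$ be a factor, where the $Y_j$ are minimal nilsystems.
Their dimensions are non-decreasing and at most $n$, so they are constant from
some index $i$ on. For $j\ge i$ the map $Y_j\to Y_i$ is then a finite connected
covering through which $X\to Y_i$ factors. Its degree is at most the index of the
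image of $\pi_1(X)$ in $\pi_1(Y_i)$. Hence the degrees stabilise, and $Y=Y_j$ for
large $j$.
\end{proof}

For a minimal homeomorphism, the quotient by the regionally proximal relation
$\mathbf{RP}^{[s]}$ of order $s$ is the largest factor which is an inverse limit
of $s$-step nilsystems \cite{HKM,SY}.

\begin{corollary}
For a minimal homeomorphism of a compact connected ENR of dimension $n\ge1$, we
have $\mathbf{RP}^{[s]}=\mathbf{RP}^{[n]}$ for all $s\ge n$.
\end{corollary}

\begin{proof}
By Theorem C, the quotient by $\mathbf{RP}^{[s]}$ has the form \eqref{eq:affine}
with $\dim N\le n$. It is a translation on a quotient of $N\rtimes_A\Z$. This
group embeds in the connected nilpotent Lie group $N\rtimes\R$, which has
dimension at most $n+1$ and therefore step at most $n$. So the quotient is an
$n$-step nilsystem.
\end{proof}

The minimal map $(x_1,\dots,x_n)\mapsto(x_1+\alpha,x_2+x_1,\dots,x_n+x_{n-1})$ of
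$\T^n$, with $\alpha$ irrational, shows that the index $n$ cannot be lowered.

\section{On the failure of homotopy lifting}

It remains to prove Theorem D. The group will consist of the deck transformations
of the iterates of a self-covering. Self-covering manifolds which do not fibre
were constructed by Qin, Su and Wang \cite{QSW}. Qin and Su \cite{QS} gave
examples with non-abelian fundamental group, and obtained self-covering manifolds
from self-covering complexes. We follow that route, and give a complete
construction of an example with the properties we need.

\subsection{Notions and preliminaries}

A map $\varphi\colon M\to Y$ of compact metric spaces is an \emph{approximate
fibration} if the following holds. For every $\epsilon>0$, every homotopy
$H\colon Z\times[0,1]\to Y$ and every lift of $H_0$ to $M$, there is a homotopy
$\tilde H$ starting at this lift such that $\varphi\circ\tilde H$ is
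$\epsilon$-close to $H$. We call a space \emph{compressible} if its identity map
is homotopic to a map with relatively compact image.

\begin{lemma}\label{lem:compress}
If $\varphi\colon M\to\T^1$ is an approximate fibration, then the induced
$\Z$-covering $\hat M$ is compressible.
\end{lemma}

\begin{proof}
Let $\hat\varphi\colon\hat M\to\R$ be the lifted map, which is proper. Lift the
homotopy $(1-t)\hat\varphi\bmod1$ up to an error of $1/4$, starting from the
projection $\hat M\to M$. The result lifts to a homotopy of $\hat M$ from the
identity to a map into $\hat\varphi^{-1}[-1,1]$.
\end{proof}

\subsection{Construction of the flow}

\begin{lemma}\label{lem:selfcover}
There are a closed connected smooth manifold $M$, an epimorphism
$\xi\colon\pi_1(M)\to\Z$ and a smooth double covering $c_0\colon M\to M$ with
$c_0^*\xi=2\xi$, such that the $\Z$-covering $\hat M$ defined by $\xi$ is not
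compressible.
\end{lemma}

\begin{proof}
\emph{Step 1: a module isomorphic to its double.} Let
\[
\Pi=\langle a,b,s,t\mid ab=ba,\ sas^{-1}=a,\ sbs^{-1}=b^2,\ tat^{-1}=a,\
tbt^{-1}=ab\rangle .
\]
This is a double HNN extension of $H=\langle a,b\rangle\cong\Z^2$. It is the
fundamental group of a finite aspherical complex $K$, obtained from $\T^2$ by
attaching two copies of $\T^2\times[0,1]$ along linear covering maps.

Define characters $\chi,\chi'\colon H\to\F_3^\times$ by $\chi(a)=\chi'(a)=-1$,
$\chi(b)=1$ and $\chi'(b)=-1$, and let $V=\Ind_H^\Pi\chi$. Conjugation by $t$
carries $\chi$ to $\chi'$, so $V\cong\Ind_H^\Pi\chi'$. Conjugation by $s$ carries
$\chi$ to its restriction to $H_1=\langle a,b^2\rangle$, and
$\Ind_{H_1}^H(\chi|_{H_1})=\chi\oplus\chi'$. Hence
\[
V\ \cong\ \Ind_{H_1}^\Pi(\chi|_{H_1})\ \cong\ V\oplus V .
\]

\emph{Step 2: a complex.} Let $Z=S^5\cup_3e^6$ be the reduced suspension of the
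Moore space $S^4\cup_3e^5$. Let $a$ act on $Z$ by reflecting the suspension
coordinate, and let $b$ act trivially. The associated $Z$-bundle over $\T^2$ has
a section given by the base point. Glue the bundle to $K$ along this section and
call the result $E$. It arises from $K$ by attaching finitely many cells of
dimensions $5$ to $8$.

The universal covering of $E$ is homotopy equivalent to a wedge of copies of $Z$
indexed by $\Pi/H$. Thus $\pi_5(E)=V$. Moreover $\pi_6(E)=\pi_7(E)=0$, since
these groups are in the stable range, $V$ is $3$-torsion, and the first two
stable homotopy groups of spheres have order two. In the same way, the double
$E_2=E\cup_KE$ has $\pi_5(E_2)=V\oplus V$.

Fix a $\Pi$-isomorphism $\pi_5(E_2)\to\pi_5(E)$, and use it to extend the
identity of $K$ over the $5$-cells of $E_2$, with values in $E$. The attaching
maps of the $6$-cells become null-homotopic, so the map extends over these cells.
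It extends over the $7$- and $8$-cells because $\pi_6(E)=\pi_7(E)=0$. The
resulting map $E_2\to E$ is an isomorphism on $\pi_1$ and on the homology of the
universal coverings. It is therefore a homotopy equivalence relative to $K$.

Let $L$ be obtained by gluing $E$ to $K\times\T^1$ along $K\times\{0\}$, and let
$\xi\colon\pi_1(L)=\Pi\times\Z\to\Z$ be the projection. The double covering $L'$
defined by $\xi\bmod2$ is $K\times\R/2\Z$ with two copies of $E$ attached.
Collapsing $K\times[0,1]$ onto $K$ and applying $E_2\to E$ gives a homotopy
equivalence $L'\to L$ which pulls $\xi$ back to $\frac12\xi|_{\pi_1(L')}$.

The $\Z$-covering $\hat L$ is $K\times\R$ with a copy of $E$ attached at each
integer, and $\pi_5(\hat L)=\bigoplus_\Z V$. A compact subset of $\hat L$ meets
only finitely many copies of $E$. So no map from a connected complex into
$\hat L$ with relatively compact image is onto on $\pi_5$.

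\emph{Step 3: a manifold.} Replace $L$ by a homotopy equivalent finite simplicial
complex. After taking the product with a circle, the equivalence $L'\to L$
becomes simple, by the product formula for Whitehead torsion \cite{KS}. Let $W$
be a smooth regular neighbourhood of $L\times S^1$ in $\R^m$, with $m$ large. Let
$W'$ be its double covering corresponding to $L'\times S^1$. Both are
parallelisable thickenings of $L'\times S^1$, the first by means of the simple
equivalence above.

By Wall's theorem \cite[Section 5]{Wall}, thickenings of a finite complex in
sufficiently high dimension are classified by their stable tangent bundles, up to
diffeomorphisms compatible with the given homotopy equivalences. So there is a
diffeomorphism $W\to W'$ which pulls $\frac12\xi$ back to $\xi$. Compose it with
the covering $W'\to W$ and restrict to $M=\partial W$ to obtain $c_0$.

For large $m$ the inclusion $M\to W$ is $6$-connected. Hence $M$ is connected,
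$\xi$ is onto on $\pi_1(M)$, and the induced map $\hat M\to\hat L$ is onto on
$\pi_5$. By the end of Step 2, $\hat M$ is not compressible.
\end{proof}

The next lemma is a category argument in the manner of Oxtoby and Ulam
\cite{OU}.

\begin{lemma}\label{lem:generic}
The map $c_0$ is homotopic to a double covering $c$ such that for all non-empty
open $U,U'\subseteq M$ there is $j$ with $c^j(U)\cap c^j(U')\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mu$ be a smooth positive probability density on $M$. Applying Moser's
theorem \cite{Moser} to $\mu$ and $\frac12c_0^*\mu$, we may assume that $c_0$
preserves $\mu$. Let $\mathcal G$ be the completely metrisable group of
$\mu$-preserving homeomorphisms homotopic to the identity. Fix $U$ and $U'$ from
a countable base. By Baire's theorem it suffices to show that the set of
$h\in\mathcal G$ for which $c=hc_0$ has the required property for $U,U'$ is open
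and dense.

The set is open, because a point in the image of an open set under a local
homeomorphism stays in the image after a small perturbation of the map.

For density, fix $h$ and points $w\ne w'$ with $c_0(w)=c_0(w')$. The map $c=hc_0$
preserves $\mu$, so it is chain recurrent. As $M$ is connected, it is chain
mixing \cite{RW}. For each $\epsilon>0$ there are thus $\epsilon$-chains of equal
length from $U$ to $w$ and from $U'$ to $w'$. Moving the non-terminal points
slightly, we can make all points of the two chains distinct, and the images of
the non-terminal points distinct as well. As $\dim M\ge3$, there is
$h'\in\mathcal G$, close to the identity if $\epsilon$ is small, which takes each
of these images to the next point of its chain. Both chains are orbit segments of
$h'c$, and they merge after one more step.
\end{proof}

\begin{proof}[Proof of Theorem D]
Take $M$, $\xi$ and $c$ from Lemmas \ref{lem:selfcover} and \ref{lem:generic}.
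The image of $\pi_1(M)$ under $c^j$ has index $2^j$ and lies in
$\xi^{-1}(2^j\Z)$, so it equals this subgroup. Hence $c^j$ is a regular covering
with deck group $T_j\cong\Z/2^j\Z$. We have $T_j\subseteq T_{j+1}$, and
$T=\bigcup_jT_j\cong\Z[\frac12]/\Z$ acts freely on $M$. Points with the same
image under $c^j$ lie in the same $T$-orbit. So the action is topologically
transitive by Lemma \ref{lem:generic}. Its MEF is therefore minimal, and by
Theorem B(i) it has the form $\pi\colon M\to\T^k$.

We construct a circle factor by the semiconjugacy argument of Franks
\cite{Franks}. Let $p_0\colon M\to\T^1$ represent $\xi$. Since $c^*\xi=2\xi$, we
have $p_0\circ c=2p_0+u$ for a continuous function $u\colon M\to\R$. Then
\[
p=p_0+\sum_{j\ge0}2^{-j-1}\,u\circ c^j
\]
represents $\xi$ and satisfies $p\circ c=2p$. For $g\in T_j$ we get
$2^j(p\circ g-p)=0$, so $p\circ g-p$ is constant. Let $g\in T_j$ correspond to a
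loop on which $\xi$ takes the value $1$. Along a $c^j$-lift of this loop, $p$
increases by $2^{-j}$, so the constant for this $g$ is $2^{-j}$. Thus $p$ is a
factor map onto the minimal action of the dyadic rationals on $\T^1$.

It follows that $p=\psi\circ\pi$ for a factor map $\psi\colon\T^k\to\T^1$. A
factor map between minimal translation flows is affine, so $\psi$ is a fibre
bundle. If $\pi$ were homotopic to an approximate fibration $\pi'$, then
$\psi\circ\pi'$ would be an approximate fibration representing $\xi$. By Lemma
\ref{lem:compress}, $\hat M$ would be compressible, contrary to Lemma
\ref{lem:selfcover}.
\end{proof}

\end{document}
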